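\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}

\newcommand{\w}{\omega}
\newcommand{\IN}{\mathbb N}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\U}{\mathcal U}
\newcommand{\e}{\varepsilon}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\dpt}{\operatorname{dp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{mainth}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\title[When are $H$-closed semilattices complete?]{When are $H$-closed topological\\ semilattices complete?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a semilattice with uniformly continuous operation is $H$-closed if and only if it is absolutely $H$-closed if and only if its maximal chains are compact. Without uniform continuity the link with completeness breaks down. We construct a Polish absolutely $H$-closed semilattice without a least element, answering two questions of Banakh and Bardyla, and a countable Polish semilattice which is dense in no $H$-closed semigroup.
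\end{abstract}
\maketitle

\section{Introduction}

By a theorem of Raikov \cite{Raikov}, the Hausdorff topological groups that are closed in every larger Hausdorff topological group are exactly the complete ones, and every Hausdorff topological group is dense in a complete one. This paper examines how much of this survives when groups are replaced by semilattices.

All spaces are assumed to be Hausdorff. A {\em topological semilattice} is a commutative topological semigroup of idempotents. Its {\em natural order} is given by $x\le y\Leftrightarrow xy=x$. We write ${\uparrow}A$ and ${\downarrow}A$ for the upper and lower sets generated by a set $A$, and $\overline A$ for its closure. Chains are non-empty. The following notions go back to Stepp \cite{Stepp69,Stepp75}. A topological semigroup is
\begin{itemize}
\item {\em $H$-closed} if it is closed in every topological semigroup containing it as a topological subsemigroup;
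\item {\em absolutely $H$-closed} if all its images under continuous homomorphisms to topological semigroups are closed.
\end{itemize}
Looking for an intrinsic description of these properties, Banakh and Bardyla \cite{BB} compared them with several kinds of completeness.

\begin{definition} A topological semilattice $X$ is
\begin{itemize}
\item {\em chain-complete} if all its chains have infima and suprema;
\item {\em $k$-complete} if it is chain-complete and $\inf C,\sup C\in\overline C$ for all chains $C$;
\item {\em $c$-complete} if it is chain-complete and, for all chains $C$, the point $\sup C$ lies in $\overline{{\downarrow}C}$ and $\inf C$ lies in every closed upper set containing $C$;
\item {\em $s$-complete} if every chain $C$ has a supremum in $\overline{{\downarrow}C}$ and every non-empty subsemilattice $S$ has an infimum in $\overline{{\uparrow}S}$.
\end{itemize}
\end{definition}

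Our proofs use the following result from \cite{BBm,BB}.

\begin{theorem}[Banakh, Bardyla]\label{t:BB} For topological semilattices,
$$\mbox{$k$-complete $\Ra$ $s$-complete $\Ra$ $c$-complete}.$$
A topological semilattice is $k$-complete if and only if its maximal chains are compact, and in this case it is absolutely $H$-closed.
\end{theorem}

Later work, surveyed in \cite{BBs}, extended the closedness of $k$-complete semilattices to wider classes of targets. Recently Osipov and Kazachenko \cite{OK} proved it for all Hausdorff semitopological semilattices. Much less is known in the opposite direction, from closedness to completeness. Two classes are fully understood, by \cite{Stepp75,BBm} and \cite{GR} respectively.

\begin{theorem}[Stepp, Banakh--Bardyla, Gutik--Repov\v s] For a discrete or linearly ordered topological semilattice, $H$-closedness, absolute $H$-closedness and $c$-completeness are equivalent.
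\end{theorem}

Chuchman and Gutik \cite{CG} found a least element in every locally compact $H$-closed semilattice. On the other hand, an example of Bardyla and Gutik \cite{BG} is $H$-closed but neither absolutely $H$-closed nor chain-complete. This left the following questions \cite[Problems 10.1 and 10.6]{BB}.

\begin{problem}[Banakh, Bardyla]\label{prob} Must a (regular) absolutely $H$-closed semilattice be $c$-complete? Must it at least be chain-complete?
\end{problem}

The answer depends on a feature that groups possess automatically: a compatible uniformity for which the translations $x\mapsto xa$ are uniformly equicontinuous.

\begin{definition} A pseudometric $\rho$ on a semilattice is {\em subinvariant} if $\rho(xz,yz)\le\rho(x,y)$ for all $x,y,z$. A topological semilattice is {\em uniformizable} if its topology is generated by subinvariant pseudometrics.
\end{definition}

Equivalently, the operation is uniformly continuous for some compatible uniformity: one replaces each bounded uniformly continuous pseudometric $d$ by $\max\{d(x,y),\sup_z d(xz,yz)\}$. The class includes discrete semilattices, compact semilattices, measure algebras, Banach lattices and hyperspaces of non-empty compact subsets of metric spaces. It is closed under products and subsemilattices. In this class the analogue of Raikov's characterization holds in full.

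\begin{mainth}\label{main1} For a uniformizable topological semilattice $X$ the following are equivalent:
\begin{enumerate}
\item $X$ is $H$-closed;
\item $X$ is absolutely $H$-closed;
\item $X$ is $k$-complete;
\item $X$ is $s$-complete;
\item $X$ is $c$-complete.
\end{enumerate}
\end{mainth}

Without uniformizability, both questions in Problem~\ref{prob} have a negative answer, even for separable completely metrizable spaces.

\begin{mainth}\label{main2} There is a zero-dimensional Polish semilattice which is absolutely $H$-closed and contains a decreasing sequence with no lower bound.
\end{mainth}

Thus no condition that implies chain-completeness can characterize absolute $H$-closedness. Such an example cannot be locally compact.

\begin{theorem}\label{t:lc} Every locally compact absolutely $H$-closed semilattice is chain-complete. It need not be $c$-complete, even if it is countable and metrizable.
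\end{theorem}

We also consider the existence of completions. Stepp \cite{Stepp69} proved that every locally compact semigroup is dense in an $H$-closed semigroup. One point without a compact neighborhood is enough to destroy this conclusion.

\begin{theorem}\label{t:nocomp} There is a countable Polish semilattice, locally compact at all points but one, which is not a dense topological subsemigroup of any $H$-closed topological semigroup.
\end{theorem}

Theorem~\ref{main1} is proved in Sections~\ref{s:key} and \ref{s:main1}, Theorem~\ref{t:lc} in Section~\ref{s:lc}, Theorem~\ref{main2} in Sections~\ref{s:block} and \ref{s:main2}, and Theorem~\ref{t:nocomp} in Section~\ref{s:nocomp}. In Section~\ref{s:last} we show that chains in absolutely $H$-closed semilattices always have upper bounds but may lack suprema. The example given there also settles Problems 6.2 and 6.3 of \cite{BB}.

We use the following standard facts without comment. The natural order of a topological semilattice is closed. The closure of a subsemilattice in a topological semigroup is a semilattice, so only semilattices need to be considered as targets. An identity or a zero of a dense subsemilattice is an identity or a zero of the whole semilattice.

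\section{Limits of directed sets}\label{s:key}

In this section we adjoin limits to monotone nets. The construction is modelled on the Yoneda completion of a quasi-metric space \cite{BvBR}.

\begin{lemma}\label{l:key} Let $X$ be an $H$-closed semilattice and $\Delta$ a family of functions $\delta:X\times X\to[0,1]$ such that
\begin{enumerate}
\item $\delta(x,x)=0$ and $\delta(x,z)\le\delta(x,y)+\delta(y,z)$;
\item $\delta(xx',yy')\le\delta(x,y)+\delta(x',y')$;
\item any two members of $\Delta$ are dominated by a third;
\item the sets $\{y:\delta(x,y)<\e,\ \delta(y,x)<\e\}$, for $\delta\in\Delta$ and $\e>0$, form a neighborhood base at $x$.
\end{enumerate}
Write $x\sqsubseteq y$ if $\delta(x,y)=0$ for all $\delta\in\Delta$. Then for every non-empty set $G\subset X$ which is directed downwards by $\sqsubseteq$, there is a point each neighborhood of which contains $\{g\in G:g\sqsubseteq g_0\}$ for some $g_0\in G$.
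\end{lemma}

\begin{proof} Let $\mathcal G$ be the family of all such sets $G$. By (2), it is closed under the product $GH=\{gh:g\in G,\ h\in H\}$. Identify points with singletons and put
$$\delta(G,H)=\sup_{h\in H}\inf_{g\in G}\delta(g,h).$$
The extended functions still satisfy (1)--(3). Hence the relation ``$\delta(G,H)=\delta(H,G)=0$ for all $\delta\in\Delta$'' is a congruence on $\mathcal G$. Let $Y$ be the quotient semigroup. We have $\delta(GG,G)=0$ because $G\subset GG$. Also $\delta(G,GG)=0$, because $g''\sqsubseteq g,g'$ implies $g''=g''g''\sqsubseteq gg'$. So $Y$ is a semilattice.

Give $Y$ the topology generated by the sets $\{H:\delta(G,H)<r\}$ and $\{H:\delta(H,x)<r\}$, where $\delta\in\Delta$, $G\in\mathcal G$, $x\in X$ and $r>0$. We claim that the open sets
$$N(G;\delta,g,\e)=\{H:\delta(G,H)<\e,\ \delta(H,g)<\e\},\qquad g\in G,$$
form a neighborhood base at $G$. They form a filter base since $G$ and $\Delta$ are directed. If $\delta(G_0,G)<r$, then $\delta(G_0,H)<r$ on $N(G;\delta,g,\e)$ for small $\e$. If $\delta(G,x)<r$, choose $g\in G$ with $\delta(g,x)<r$; then $\delta(H,x)<r$ on $N(G;\delta,g,\e)$ for small $\e$. This proves the claim.

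The multiplication is continuous, because
$$N(G;\delta,g,\e)\cdot N(G';\delta,g',\e)\subset N(GG';\delta,gg',2\e).$$
If $\delta(G,H)>2\e$, choose $h\in H$ with $\delta(G,h)>2\e$. By the triangle inequality, $N(G;\delta,g,\e)$ and $N(H;\delta,h,\e)$ are disjoint. So $Y$ is Hausdorff. By (4), $X$ is a topological subsemilattice of $Y$.

Finally, $N(G;\delta,g_0,\e)$ contains every $g\in G$ with $g\sqsubseteq g_0$. Thus $X$ is dense in $Y$. Since $X$ is $H$-closed, the class of $G$ is a point of $X$, and this point is as required.
\end{proof}

\section{Proof of Theorem~\ref{main1}}\label{s:main1}

The implications $(3)\Ra(4)\Ra(5)$ and $(3)\Ra(2)\Ra(1)$ follow from Theorem~\ref{t:BB}. It remains to derive (3) from (1) and from (5).

For each continuous subinvariant pseudometric $\rho\le1$ on $X$ put
$$\delta_\rho(x,y)=\inf\{\rho(x,u):u\le y\},$$
and let $\Delta$ consist of these functions. Clearly $\delta_\rho\le\rho$, and $\delta_\rho(x,y)=0$ if $x\le y$. We check the hypotheses of Lemma~\ref{l:key}. If $u\le y$ and $u'\le z$, then $uu'\le z$ and
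$$\rho(x,uu')\le\rho(x,u)+\rho(uy,uu')\le\rho(x,u)+\rho(y,u').$$
This gives condition (1) of the lemma. Condition (2) follows from $\rho(xx',uu')\le\rho(x,u)+\rho(x',u')$, and condition (3) follows by taking maxima of pseudometrics. For $u\le y$ we have $\rho(x,xy)\le\rho(x,u)+\rho(uy,xy)\le2\rho(x,u)$. Therefore
\begin{equation}\label{eq:rho}
\rho(x,y)\le2\delta_\rho(x,y)+2\delta_\rho(y,x),
\end{equation}
which gives condition (4).
\smallskip

$(1)\Ra(3)$. Let $C$ be a chain. Since $x\le y$ implies $x\sqsubseteq y$, Lemma~\ref{l:key} applies to $C$. It yields a point $a$ that belongs to $\overline{C\cap{\downarrow}c}$ for every $c\in C$. So $a$ is a lower bound of $C$ lying in $\overline C$. For any lower bound $b$ we have $\overline C\subset{\uparrow}b$, and hence $a=\inf C$.

The hypotheses of Lemma~\ref{l:key} are preserved when the two arguments of every $\delta$ are interchanged. For the interchanged family, the same reasoning gives $\sup C\in\overline C$.
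\smallskip

$(5)\Ra(3)$. Let $C$ be a chain, $a=\inf C$ and $b=\sup C$. The set of all $x$ with $\inf_{c\in C}\delta_\rho(c,x)=0$ is a closed upper set containing $C$, so it contains $a$. As $\delta_\rho(a,c)=0$ for $c\in C$, inequality \eqref{eq:rho} gives $\inf_{c\in C}\rho(a,c)=0$. Similarly, $b\in\overline{{\downarrow}C}$ gives $\inf_{c\in C}\delta_\rho(b,c)=0$, and hence $\inf_{c\in C}\rho(b,c)=0$. Since $\rho$ is arbitrary, $a,b\in\overline C$. \qed

\section{Locally compact semilattices}\label{s:lc}

In this section we prove Theorem~\ref{t:lc}. We use the map $x\mapsto{\downarrow}x$ into a hyperspace, which was studied by Beer and Ok and by Chu and Li; see \cite{CL}.

The {\em Fell topology} on the family of all closed subsets of a space is generated by the sets $\{A:A\cap U\ne\emptyset\}$ and $\{A:A\cap L=\emptyset\}$, where $U$ is open and $L$ is compact. For a locally compact space it is compact and Hausdorff \cite{Fell}.

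\begin{lemma}\label{l:Fell} Every locally compact semilattice $X$ admits a continuous injective homomorphism to a compact semilattice.
\end{lemma}

\begin{proof} Let $\Gamma$ be the family of closed lower sets in $X$, including $\emptyset$, with the Fell topology. Suppose that $A$ is closed, $x\in A$, $z\le x$ and $z\notin A$. Choose a compact neighborhood $L$ of $z$ missing $A$, and an open set $V\ni x$ with $zV\subset L$. No lower set meets $V$ and misses $L$. Hence $\Gamma$ is closed in the hyperspace, and so it is compact.

We show that intersection is continuous on $\Gamma$. If $z\in A\cap B\cap U$ with $U$ open, take an open set $V\ni z$ with $VV\subset U$. Any two lower sets meeting $V$ have a common point in $U$. If $A\cap B$ misses a compact set $L$, write $L$ as a union of compact sets $L_1,L_2$ with $A\cap L_1=B\cap L_2=\emptyset$. Whenever $A'$ misses $L_1$ and $B'$ misses $L_2$, their intersection misses $L$.

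The map $x\mapsto{\downarrow}x$ is an injective homomorphism to $\Gamma$. It is continuous because ${\uparrow}U$ is open for open $U$ and ${\uparrow}L$ is closed for compact $L$.
\end{proof}

If $X$ is also absolutely $H$-closed, then its image in $\Gamma$ is compact. Thus $X$ is algebraically isomorphic to a compact semilattice, and is chain-complete by Theorem~\ref{t:BB}. The next example completes the proof of Theorem~\ref{t:lc}.

\begin{example} There is a countable locally compact metrizable semilattice which is absolutely $H$-closed but not $c$-complete.
\end{example}

\begin{proof} Let $X$ consist of $\emptyset$ and the integer intervals $[j,m)$ with $0\le j<m\le\w$, under intersection. Topologize $X$ as the sum of the point $\emptyset$ and the convergent sequences $\{[j,m):j<m\le\w\}$ with limits $[j,\w)$. The operation is continuous. The chain $\{[j,\w)\}_{j\in\w}$ lies in the closed upper set $X\setminus\{\emptyset\}$ and has infimum $\emptyset$. So $X$ is not $c$-complete.

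Let $h$ be a continuous homomorphism on $X$, and suppose that $y\in\overline{h(X)}\setminus h(X)$. For each $m\in\IN$ the intervals with left endpoint less than $m$ form a compact set. Hence $y$ is approximated by images of intervals disjoint from $[0,m)$, and $y\,h([0,m))=h(\emptyset)$. Letting $m\to\w$, we get $y=y\,h([0,\w))=h(\emptyset)$, a contradiction.
\end{proof}

\section{Semilattices with levels and markers}\label{s:block}

In this section we construct the coordinates of the semilattice in Theorem~\ref{main2}. Their elements have levels. A product of two elements has level at most one above the larger of their levels. Nevertheless, a small perturbation followed by multiplication by an element of level $0$ can move the level up or down, and these moves can be repeated.

Here and in Section~\ref{s:main2} the operation is the join $\vee$ of an order $\preceq$. The natural order is therefore the reverse of $\preceq$.

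Let $\IN=\w\setminus\{0\}$, and for a finite set $A\subset\IN$ let $\mu(A)=\max(A\cup\{0\})$. Let $M$ be the set of quadruples $(t,p,q,A)$, with $t,p\in\w$, $q\in\w\cup\{\infty\}$ and $A\subset\IN$ finite, such that
$$|A|\le2^t,\qquad\mu(A)\le p,\qquad\mu(A)<q.$$
We call $t$ the {\em level} and $A$ the {\em marker set}. Put $(t,p,q,A)\preceq(t',p',q',A')$ if $A\subset A'$ and either $t<t'$, or $t=t'$, $p\le p'$ and $q\ge q'$. For $|A|\le2^t$ let
$$m(t,A)=(t,\mu(A),\infty,A).$$
This is the $\preceq$-least element with level at least $t$ and marker set containing $A$. We write $0=m(0,\emptyset)$ and $v_k=m(0,\{k\})$ for $k\in\IN$.

Any two elements $c,c'$ have a join. Let $t$ be the larger of their levels and $B$ the union of their marker sets. Let $P$ be the maximum of $\mu(B)$ and the $p$-coordinates of those of $c,c'$ that have level $t$. Let $Q$ be the minimum of the $q$-coordinates of those of $c,c'$ that have level $t$. Then
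\begin{equation}\label{eq:join}
c\vee c'=\begin{cases}(t,P,Q,B)&\mbox{if $|B|\le2^t$ and $\mu(B)<Q$},\\ m(t+1,B)&\mbox{otherwise}.\end{cases}
\end{equation}

We topologize $M$ as follows. Points with $q<\infty$ are isolated. The $k$-th basic neighborhood of $c=(t,p,\infty,A)$, for $k\in\IN$, consists of
\begin{itemize}
\item all $(t,p,q',A)\in M$ with $q'\ge k$, and
\item if $c=m(t,A)$, also all $(t-1,p',q',A)\in M$ with $p'\ge\mu(A)+k$.
\end{itemize}
These sets are open and compact. So $M$ is a countable, locally compact, metrizable space. The marker set is locally constant on $M$, and the function
$$\eta(t,p,q,A)=t+1-2^{\mu(A)-p}\in[t,t+1)$$
is continuous.

\begin{lemma}\label{l:M} The operation $\vee$ is continuous on $M$.
\end{lemma}

\begin{proof} Let $c_k\to c$ and $c'_k\to c'$. Passing to subsequences, we may assume that each of the two sequences is of one of two kinds. It is {\em horizontal} if its terms differ from the limit only in the $q$-coordinate. It is {\em vertical} if its limit is $m(s,A)$ and its terms are $(s-1,p_k,q_k,A)$ with $p_k\to\infty$. Let $t,B,P,Q$ be the parameters in \eqref{eq:join} for the pair $c,c'$.

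Suppose that one of the sequences is horizontal of level $t$. If the other is vertical or has level less than $t$, then its terms and its limit affect \eqref{eq:join} only through their common marker set. So in all cases the pair $c_k,c_k'$ has parameters $t,B,P,Q_k$ with $Q_k\to Q$. Hence $c_k\vee c_k'\to c\vee c'$.

Otherwise all terms have level at most $t-1$, and one of the sequences is vertical with limit of level $t$. Then $|B|\le 2^t$ and $c\vee c'=m(t,B)$. Each $c_k\vee c_k'$ equals either $m(t,B)$ or $(t-1,P_k,Q_k,B)$, where $P_k\to\infty$. Again $c_k\vee c_k'\to c\vee c'$.
\end{proof}

The two moves described above are immediate from \eqref{eq:join}.

\begin{lemma}\label{l:moves} In the following statements $k$ ranges over integers greater than $\mu(A)$.
\begin{enumerate}
\item For $c=(t,p,q,A)\in M$, the points $c_k=(t,p,\min\{q,k\},A)$ converge to $c$, and $c_k\vee v_k$ has level $t+1$.
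\item If $t\ge1$ and $|A|<2^{t-1}$, the points $c_k=(t-1,k,\infty,A)$ converge to $m(t,A)$, and $c_k\vee v_k=m(t-1,A\cup\{k\})$.
\end{enumerate}
\end{lemma}

For $n\in\w$, let $M_n$ be the quotient semilattice of $M$ in which all elements of level at least $n$ are collapsed to one point $\top$. In particular, $M_0=\{\top\}$. Define the {\em depth} on $M_n$ by $\dpt(\top)=0$ and $\dpt(c)=n-\eta(c)>0$ for $c\ne\top$. The set $M_n\setminus\{\top\}$ is declared open and keeps its topology from $M$. The sets $\{\dpt<\e\}$ form a neighborhood base at $\top$. Then the depth and the quotient map $M\to M_n$ are continuous, and $M_n$ is second-countable and zero-dimensional.

\begin{lemma}\label{l:Mn} $M_n$ is a topological semilattice. Moreover:
\begin{enumerate}
\item the set $\{\dpt\ge r\}$ is clopen for each $r\in\IN$;
\item $\dpt(c\vee c')\ge\min\{\dpt(c),\dpt(c')\}-2$;
\item the points with a given marker set form, together with $\top$, a compact set;
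\item the join of finitely many points whose marker sets together contain at least $2^n$ numbers is $\top$.
\end{enumerate}
\end{lemma}

\begin{proof} By Lemma~\ref{l:M}, continuity needs to be checked only at pairs $(\top,c')$. A point other than $\top$ has depth less than $\e\le1$ exactly when it has the form $(n-1,p,q,A)$ with $2^{\mu(A)-p}<\e$. Its join with a point $(t',p',q',A')$ is either $\top$ or $(n-1,P,Q,B)$, and in the latter case
$$P-\mu(B)\ge p-\mu(A)-\mu(A').$$
This gives continuity at $(\top,c')$ for $c'\ne\top$, since $A'$ is constant near $c'$. If $t'=n-1$, then also $P-\mu(B)\ge\min\{p-\mu(A),p'-\mu(A')\}$. This gives continuity at $(\top,\top)$.

Statement (1) holds because the depth takes no values in $(r-\frac12,r)$. Statements (2) and (4) follow from \eqref{eq:join} and the inequality $|A|\le2^t$. For (3), note that the points of level $t$ with marker set $A$ form a compact set together with $m(t+1,A)$.
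\end{proof}

\section{Proof of Theorem~\ref{main2}}\label{s:main2}

Let $X$ be the set of all $x\in\prod_{n\in\w}M_n$ such that $\dpt(x_n)\to\infty$ and the set $\{n:x_n=\top\}$ is an initial segment $\{0,\dots,\ell(x)\}$. Order $X$ coordinatewise. By Lemma~\ref{l:Mn}(2), any two points of $X$ have a join. It is obtained by taking the coordinatewise join and then replacing all coordinates before the last $\top$ by $\top$.

Let $d_n\in X$ have the coordinates $0,\dots,n$ equal to $\top$ and all others equal to $0$. The point $d_0$ is the identity of $X$. The sequence $(d_n)$ is $\preceq$-increasing and has no $\preceq$-upper bound. In the natural order it is a decreasing sequence with no lower bound.

A {\em basic set} with parameters $\ell\le J$ in $\w$ and $r\in\IN$ is a set
$$B=\{x\in X:x_n\in O_n\mbox{ for }\ell\le n\le J,\ \ \dpt(x_n)\ge r\mbox{ for }n>J\},$$
where each $O_n$ is clopen in $M_n$ and $\top\notin O_n$ for $n>\ell$. The basic neighborhoods of a point $x$ are the basic sets that contain $x$ and have $\ell=\ell(x)$. If $x'\in B$, then $\ell(x')\le\ell$ and $B$ contains a basic neighborhood of $x'$. So we obtain a topology in which basic sets are open. A net $(x^\lambda)$ converges to $x$ if and only if
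\begin{itemize}
\item[(a)] $x^\lambda_n\to x_n$ for each $n\ge\ell(x)$, and
\item[(b)] for each $r$ there is $J$ such that eventually $\dpt(x^\lambda_n)\ge r$ for all $n>J$.
\end{itemize}
Note that the coordinates below $\ell(x)$ are not restricted.

\begin{lemma} $X$ is a zero-dimensional Polish semilattice.
\end{lemma}

\begin{proof} The space $X$ is second-countable, and each point is the intersection of its basic neighborhoods. Let $x'$ lie in the closure of a basic set $B$. For $n\ge\max\{\ell,\ell(x')\}$, the coordinate $x'_n$ satisfies the clopen condition that $B$ imposes on the $n$-th coordinate. These conditions exclude $\top$ for $n>\ell$. Hence $\ell(x')\le\ell$ and $x'\in B$. So basic sets are clopen, and $X$ is zero-dimensional and metrizable.

Let $L_\ell=\{x:\ell(x)=\ell\}$. The map $x\mapsto\big((x_n)_{n>\ell},(2^{-\dpt(x_n)})_{n>\ell}\big)$ is a homeomorphism of $L_\ell$ onto a closed subset of $\prod_{n>\ell}(M_n\setminus\{\top\})\times c_0$. So $L_\ell$ is Polish. The open set $L_0\cup\dots\cup L_\ell$ is then a finite union of $G_\delta$-subsets of a metric completion of $X$, and is Polish too. Thus the separable metrizable space $X$ is locally Polish, and hence Polish.

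Let $x^k\to x$ and $y^k\to y$, and put $\ell=\ell(x\vee y)\ge\ell(x),\ell(y)$. By Lemma~\ref{l:Mn}, the coordinatewise joins of $x^k$ and $y^k$ satisfy (a) and (b) with respect to $x\vee y$. In particular, for large $k$ they have no $\top$ beyond the $\ell$-th coordinate. They then agree with $x^k\vee y^k$ in all coordinates $n\ge\ell$. Hence $x^k\vee y^k\to x\vee y$.
\end{proof}

For $n,k\in\IN$, let $v_{n,k}$ be the point obtained from $d_0$ by putting $v_k$ in the $n$-th coordinate. That coordinate has depth $n$. So $v_{n,k}\to d_0$ as $n\to\infty$, uniformly in $k$. The essential point of the next lemma is that the number of steps does not depend on $n$.

\begin{lemma}\label{l:collapse} Let $r\in\IN$ and $n\ge2r$. Let $W_0\subset\dots\subset W_{2r}$ be open subsets of $X$ with $W_i\vee v_{n,k}\subset W_{i+1}$ for all $i<2r$ and $k\in\IN$. Suppose that $g\in W_0$ satisfies $\dpt(g_n)<r$ and $\dpt(g_j)\ge r$ for $j>n$. Then $W_{2r}$ contains a point $z$ such that
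$$z_j=0\mbox{ for }0<j<n,\qquad\dpt(z_j)\ge r\mbox{ for }j\ge n.$$
\end{lemma}

\begin{proof} Throughout the proof, the coordinates beyond the $n$-th remain those of $g$.

First we go up. If $g_n\ne\top$, then $g_n$ has level at least $n-r$. By Lemma~\ref{l:moves}(1), we can change the $n$-th coordinate within the open set $W_0$ so that joining with some $v_{n,k}$ raises its level by one. The result lies in $W_1$. After at most $r$ such steps we reach a point $g'\in W_r$ with $\ell(g')=n$.

Now we go down. Let $z^k$ have the coordinates $1,\dots,n-1$ equal to $0$ and the $n$-th coordinate equal to $(n-1,k,\infty,\emptyset)$. By (a) and (b), $z^k\to g'$. So $z^k\vee v_{n,k}\in W_{r+1}$ for large $k$, and this point has $n$-th coordinate $m(n-1,\{k\})$. We continue by Lemma~\ref{l:moves}(2). For each $i\le r$ we obtain a point of $W_{r+i}$ with zero coordinates $1,\dots,n-1$ and $n$-th coordinate $m(n-i,A)$, where $|A|=i$. The lemma applies at each step since $i\le r\le2^{n-i}$. For $i=r$ the $n$-th coordinate has depth $r$.
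\end{proof}

It remains to prove that $X$ is absolutely $H$-closed. Let $h:X\to Y$ be a continuous homomorphism with dense image, and let $y\in Y$. We show that $y\in h(X)$, distinguishing two cases.
\smallskip

{\em Case 1. There is $r_0$ such that, for every $J$ and every neighborhood $U$ of $y$, some $g\in h^{-1}(U)$ has $\dpt(g_n)<r_0$ for some $n>J$.}

Fix an open neighborhood $U$ of $y$ and a basic neighborhood $B$ of $d_0$ with parameters $0,J$ and $r\ge r_0$. Since $y\,h(d_0)=y$, there are open neighborhoods $U_0\subset\dots\subset U_{2r}=U$ of $y$ and a neighborhood $V$ of $d_0$ such that $U_i\,h(V)\subset U_{i+1}$ for $i<2r$. Choose $J'\ge\max\{J,2r\}$ such that $v_{n,k}\in V$ for all $n>J'$ and all $k$.

By assumption, some $g\in h^{-1}(U_0)$ has $\dpt(g_n)<r$ for some $n>J'$. Take the largest such $n$ and apply Lemma~\ref{l:collapse} to the sets $W_i=h^{-1}(U_i)$. The resulting point $z$ lies in $B\cap h^{-1}(U)$. Thus every neighborhood of $y$ meets the image of every neighborhood of $d_0$. As $Y$ is Hausdorff, $y=h(d_0)$.
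\smallskip

{\em Case 2. For every $r\in\IN$ there are $J_r$ and a neighborhood $U_r$ of $y$ such that $\dpt(g_n)\ge r$ for all $g\in h^{-1}(U_r)$ and $n>J_r$.}

If $y\,h(d_n)=y$, then $y\in\overline{h(d_n\vee X)}$, and so $n\le J_1$. Let $\ell$ be the largest number with $y\,h(d_\ell)=y$. Choose an ultrafilter $\U$ on $d_\ell\vee X$ whose image under $h$ converges to $y$. Fix $n>\ell$. We claim that the coordinate $g_n$ converges along $\U$ to a point $c_n\ne\top$.

First, $g_n$ does not converge to $\top$. Indeed, let $g^*$ be the $\preceq$-least point of $X$ with $n$-th coordinate $g_n$. Then $g\vee g^*=g$. If $g_n\to\top$, then $g^*\to d_n$, and so $y\,h(d_n)=y$. This contradicts the choice of $\ell$.

Next, the marker set of $g_n$ is constant on a member of $\U$. Suppose it is not. Given a neighborhood $U$ of $y$, take a neighborhood $U'$ of $y$ such that all products of $2^n$ elements of $U'$ lie in $U$. The $n$-th coordinates of points of $h^{-1}(U')$ have infinitely many different marker sets. So we can choose $2^n$ such points whose marker sets together contain at least $2^n$ numbers. By Lemma~\ref{l:Mn}(4), their join $g$ satisfies $g\succeq d_n$, and $h(g)\in U$. As $U$ is arbitrary, $y\,h(d_n)=y$, which is again a contradiction.

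The claim now follows from Lemma~\ref{l:Mn}(3). Put $c_n=\top$ for $n\le\ell$. Since $\dpt(c_n)\ge r$ for $n>J_r$, the sequence $c=(c_n)$ belongs to $X$. By (a) and (b), the ultrafilter $\U$ converges to $c$. Therefore $y=h(c)$. \qed

\section{A semilattice with no $H$-closed completion}\label{s:nocomp}

In this section we prove Theorem~\ref{t:nocomp}. We glue countably many copies of one semilattice at their zeros. An $H$-closed extension must add certain limits to every copy, and we show that it cannot do so in all copies at once. The interplay of even and odd terms of a chain is borrowed from \cite{BG}.

Let $K$ be the compact semilattice $(\w+1)\times\{0,1\}$, with the coordinatewise minimum, to which an isolated identity $e$ is adjoined. For $j\le\w$ write $a_j=(j,0)$ and $b_j=(j,1)$, and put
$$E=\{e\}\cup\{a_j:j\in\w\mbox{ is even}\}.$$

Let $\hat B$ consist of a zero $0$ and all triples $(k,i,c)$ with $k\in\w$, $i\in\{-1\}\cup\w$ and $c\in K$, where we require $c\in E\cup\{a_\w\}$ if $i=-1$. We call $i$ the {\em label}. Put
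$$(k,i,c)(k',i',c')=\begin{cases}0&\mbox{if $i,i'\ge0$ and $i\ne i'$},\\(\max\{k,k'\},\max\{i,i'\},cc')&\mbox{otherwise}.\end{cases}$$
The triples with fixed $k$ and $i$ form a {\em sheet} $S_{k,i}$. Each sheet is declared open and carries its compact topology from $K$. The basic neighborhoods of $0$ are
$$U_N=\{0\}\cup\bigcup\{S_{k,i}:k\ge N,\ k>i\},\qquad N\in\w.$$
We have $U_NU_N\subset U_N$, and $U_NS_{k,i}\subset U_N$ for $N>i$. So $\hat B$ is a topological semilattice. Put
\begin{align*}
B&=\hat B\setminus\{(k,i,a_\w):i=-1\mbox{ or }k\le i\},\\
G&=(U_0\cap B)\cup\{(k,i,c)\in B:c\in E\}.
\end{align*}
A product in $K$ equals $a_\w$ only if one of the factors does. Hence $B$ is a dense subsemilattice of $\hat B$. The set $G$ is clopen in $B$. Every non-zero element of $G$ either has $c\in E$ or satisfies $k>i\ge0$, and it follows that $G$ is a subsemilattice.

\begin{lemma}\label{l:block} Let $B$ be a dense subsemilattice of a topological semilattice $Y$.
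\begin{enumerate}
\item If $i\ge0$ and $z\in Y$ is a cluster point of the sequence $(k,i,a_j)_{j\in\w}$, then the whole sequence converges to $z$.
\item If $Y$ is $H$-closed, then for some $k$ the sequence $(k,-1,a_{2j})_{j\in\w}$ has a cluster point in $Y$.
\end{enumerate}
\end{lemma}

\begin{proof} 1. By continuity, $z\cdot(k,i,b_j)=(k,i,a_j)$ for $j\in\w$, and $z\cdot(k,i,b_\w)=z$. Now let $j\to\w$.
\smallskip

2. Suppose that none of these sequences has a cluster point. We show that $Y$ embeds into $\hat B$ as a proper dense subsemilattice, so that $Y$ is not $H$-closed.

Let $T_{k,i}$ be the closure of $S_{k,i}\cap B$ in $Y$. By assumption, $T_{k,-1}\subset B$. For $i\ge0$, statement (1) shows that $T_{k,i}$ either lies in $B$ or is a copy of $S_{k,i}$ with one new point, the limit $z$ of $(k,i,a_j)_{j\in\w}$. The latter is possible only for $k\le i$. If $z$ is also the new point of $T_{k',i'}$, then computing $z\cdot(k,i,b_0)$ in two ways gives $i=i'$ and $k'\le k$. By symmetry, $k=k'$. So the sets $T_{k,i}$ are pairwise disjoint, and they do not contain $0$.

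Each point $y\ne0$ of $Y$ has an open neighborhood $U$ with $0\notin UU$. Then $U\cap B$ involves at most one non-negative label. For each fixed label, the sheets converge to $0$ as $k\to\infty$. So, after shrinking $U$, it meets only finitely many sets $T_{k,i}$. Hence these sets form a partition of $Y\setminus\{0\}$ into open sets.

Finally, an open subset of $Y$ with trace $U_N\cap B$ on $B$ contains no new points, because these are limits of sequences outside $U_N$. So the sets $U_N\cap B$ form a neighborhood base at $0$ in $Y$. Thus the identity of $B$ extends to a topological embedding $Y\to\hat B$, which is a homomorphism by continuity. Its image omits $(0,-1,a_\w)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:nocomp}] Take copies $B^n$, $n\in\w$, of $B$ with a common zero, and let $X$ be their union. Elements of different copies have product $0$. Give $X\setminus\{0\}$ the sum topology. The basic neighborhoods of $0$ are
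$$W_N=\bigcup_{n<N}(U_N\cap B)^n\cup\bigcup_{n\ge N}G^n,\qquad N\in\w,$$
where the superscript indicates the copy. The sets $W_N$ are clopen subsemilattices, and $W_N$ meets $B^n$ in the copy of $U_N\cap B$ when $N>n$. It follows that $X$ is a topological semilattice containing each $B^n$ as a topological subsemilattice. The space $X$ is countable, first-countable and zero-dimensional, hence metrizable. It is Polish because $X\setminus\{0\}$ is locally compact.

Suppose that $X$ is dense in an $H$-closed semigroup $Y$. Then $Y$ is a semilattice with zero $0$. Choose open neighborhoods $V,V'$ of $0$ in $Y$ with $V\cap X=W_0$ and $V'V'\subset V$. Choose $n$ with $G^n\subset V'$.

Let $Y_1$ be the closure of $B^n$, and let $Y_2$ be the closure of the union of the other copies. Then $Y=Y_1\cup Y_2$ and $Y_1Y_2=\{0\}$, so $Y_1\cap Y_2=\{0\}$. Hence $Y$ is topologically isomorphic to the subsemilattice $(Y_1\times\{0\})\cup(\{0\}\times Y_2)$ of $Y_1\times Y_2$. If $Y_1$ were a proper dense subsemilattice of some $Z$, then $Y$ would not be closed in $Z\times Y_2$. So $Y_1$ is $H$-closed.

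From now on all triples belong to $B^n$. By Lemma~\ref{l:block}(2), some sequence $(k,-1,a_{2j})_{j\in\w}$ has a cluster point $y\in Y_1$. Since $(l,-1,e)\to0$ as $l\to\infty$, there is $l\ge k$ with $y\cdot(l,-1,e)\in V'$. Also $(0,l,e)\in G^n\subset V'$. Therefore
$$z=y\cdot(l,-1,e)\cdot(0,l,e)\in V.$$
The point $z$ is a cluster point of $(l,l,a_{2j})_{j\in\w}$. By Lemma~\ref{l:block}(1), we have $(l,l,a_j)\in V\cap B^n=G^n$ for all large $j$. This is false for odd $j$.
\end{proof}

\section{Further Examples and Open Problems}\label{s:last}

One trace of chain-completeness survives in general.

\begin{proposition} Every chain $C$ in an absolutely $H$-closed semilattice $X$ has an upper bound.
\end{proposition}

\begin{proof} Consider the continuous homomorphism $h:X\to X^C$ given by $h(x)=(xc)_{c\in C}$. As $x$ increases along $C$, the net $h(x)$ converges to $(c)_{c\in C}$. Since $h(X)$ is closed, some $x\in X$ satisfies $xc=c$ for all $c\in C$.
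\end{proof}

A least upper bound need not exist, as the next example shows. In \cite{BB} a topological semilattice is called {\em well-separated} if, whenever $x<y$, some neighborhood $V$ of $y$ satisfies $x\notin{\uparrow}\overline{{\uparrow}\overline{{\uparrow}V}}$. Problems 6.2 and 6.3 of \cite{BB} ask for a Hausdorff, respectively regular, semilattice without this property. The example provides one.

\begin{example}\label{ex:Q} There is a first-countable zero-dimensional absolutely $H$-closed semilattice $Z$ which contains a chain with no supremum and is not well-separated.
\end{example}

\begin{proof} Let $Z$ consist of the functions $f:\IQ\to\IN\cup\{\infty\}$ for which $f^{-1}(\infty)=\{q:q\le\ell(f)\}$ for some $\ell(f)\in\IQ\cup\{-\infty\}$. The operation is the pointwise maximum $\vee$, and $\preceq$ is the pointwise order. For a finite set $E\subset\IQ$ and $n\in\IN$, let $B(f,E,n)$ consist of all $g\in Z$ such that
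\begin{itemize}
\item[(i)] $g(q)=f(q)$ for all $q\in E$ with $q>\ell(f)$;
\item[(ii)] for each $q>\ell(f)$, either $g(q)=f(q)$ or $g(q)$ is an odd integer greater than $f(q)$;
\item[(iii)] if $\ell(f)\in\IQ$, then $g(\ell(f))$ is $\infty$ or an even integer greater than $n$.
\end{itemize}
Put $E'=E\cup(\{\ell(f)\}\cap\IQ)$. If $g\in B(f,E,n)$, then $B(g,E',n)\subset B(f,E,n)$. So these sets are open neighborhood bases of a first-countable $T_1$-topology.

They are also closed. Suppose that $g$ violates one of the conditions at a coordinate $q$. If $g(q)<\infty$, then $B(g,\{q\},1)$ misses $B(f,E,n)$. Otherwise $s=\ell(g)>\ell(f)$, and every member of $B(g,\emptyset,f(s))$ violates (ii) at $s$. The operation is continuous: if $\ell(f)\ge\ell(f')$, then
$$B(f,E,n')\vee B(f',E',n')\subset B(f\vee f',E,n)$$
for all large $n'$.

For $r\in\IQ$, let $d_r$ equal $\infty$ on $(-\infty,r]$ and $1$ elsewhere. Let $u_{r,m}$ equal $m$ at $r$ and $1$ elsewhere. Then $u_{r,2m}\to d_r$ as $m\to\infty$.

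Every $\preceq$-lower bound $f$ of the chain $\{d_r:r>\sqrt2\}$ has $\ell(f)<\sqrt2$. So $f$ does not dominate the $\preceq$-lower bound $d_s$, where $\ell(f)<s<\sqrt2$. Hence this chain has no supremum in the natural order.

Let $V=B(\mathbf1,E,1)$, where $\mathbf 1$ is the constant function $1$. For $r>0$ outside $E$ we have $u_{r,2m}\preceq u_{r,2m+1}\in V$. In the natural order this gives $d_r\in\overline{{\uparrow}V}$, and so $d_0\in{\uparrow}\overline{{\uparrow}V}$. Since $d_0<\mathbf1$, the semilattice $Z$ is not well-separated.

Now let $h:Z\to Y$ be a continuous homomorphism with dense image, and let $y\in Y$. In $Y$ we write $a\preceq b$ if $ab=b$. The finite-valued functions are dense in $Z$, so there is an ultrafilter $\U$ on them with $h(\U)\to y$. Let $\varphi(q)=\lim_\U g(q)\in\IN\cup\{\infty\}$ and $S=\varphi^{-1}(\infty)$, and let $I$ be the initial segment of $\IQ$ generated by $S$. Let $f_0$ equal $1$ on $I$ and $\varphi$ off $I$. Put $f=f_0\vee d_{\max S}$ if $S$ has a maximum, and $f=f_0$ otherwise. We prove that $y=h(f)$.

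For $r\in S$ and each $m$, we have $u_{r,2m}\preceq g$ for $\U$-almost all $g$. Hence $h(d_r)\preceq y$. For finite $E$, let $t_E$ equal $1$ on $E$ and $2f_0+1$ elsewhere. Then $f_0\preceq g\vee t_E$ for $\U$-almost all $g$, so $h(f_0)\preceq y\,h(t_E)$. As $E$ increases, $t_E\to\mathbf1$, and we get $h(f_0)\preceq y$. Therefore $h(f)\preceq y$.

For the reverse inequality, fix an open set $U\ni y$ and a finite set $E$. We find a finite-valued $g\in h^{-1}(U)$ that agrees with $f$ at all $q\in E$ with $q>\ell(f)$. If $S$ is empty or has a maximum, then $\U$-almost every $g$ works. Otherwise choose $r\in S$ greater than all points of $E\cap I$. Since $y\,h(d_r)=y$, there is a finite-valued $g_1$ with $h(g_1\vee d_r)\in U$ and $g_1=\varphi$ on $E\setminus I$. Let $g$ equal $1$ below $r$, equal $2m$ at $r$, and equal $g_1$ above $r$. These functions converge to $g_1\vee d_r$ as $m\to\infty$, so $g$ works for large $m$.

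Let $g'$ equal $f$ on $E\cup f^{-1}(\infty)$ and $2(f\vee g)+1$ elsewhere. Then $g\preceq g'\in B(f,E,n)$ for every $n$. As the order of $Y$ is closed, $y\preceq h(f)$.
\end{proof}

We have not obtained an intrinsic characterization of absolute $H$-closedness for arbitrary topological semilattices. Theorem~\ref{t:lc} suggests the next case to try.

\begin{problem} Characterize the locally compact absolutely $H$-closed semilattices.
\end{problem}

The semilattice in Theorem~\ref{main2} is uncountable, and our example of a chain without a supremum is only shown to be first-countable and zero-dimensional.

\begin{problem} Is every countable metrizable absolutely $H$-closed semilattice chain-complete? Does every chain in a Polish absolutely $H$-closed semilattice have a supremum?
\end{problem}

Finally, Theorems~\ref{main1} and \ref{t:nocomp} leave the following question open.

\begin{problem} Is every uniformizable semilattice dense in an $H$-closed one?
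\end{problem}

\end{document}
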